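\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}

\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PC}{\mathcal{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\title{A short proof of the higher-order necessary conditions for nonscattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider time-harmonic scattering by planar analytic inhomogeneities of constant refractive index. Hovsepyan recently showed that a nonscattering incident wave satisfies an infinite hierarchy of differential conditions at a complex point attached to the boundary. We give a short proof of this theorem, including the form of the operators and their leading coefficients. We integrate along a complex characteristic before applying Laplace's method. This avoids the cancellations in the original argument, and each leading coefficient becomes a single term of a Taylor series. The analyticity hypothesis on the incident wave turns out to be automatic. As an application, we show that for these inhomogeneities every nontrivial incident wave vanishing on the boundary scatters, which also gives a brief proof that ellipses scatter all Mathieu modes.
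\end{abstract}

\section{Introduction}

An inhomogeneity $D$ is detected through the field that it scatters, so it is important in inverse scattering to know whether an incident wave $v$ can pass through $D$ without producing one. Such a wave is called nonscattering. Its wavenumber is necessarily a transmission eigenvalue, but nonscattering asks for much more, since $v$ has to solve the Helmholtz equation in the entire plane. An account of both problems can be found in \cite{CV26}.

Singular boundaries tend to scatter. This was first proved for corners \cite{BPS}, and free boundary methods later showed that, under a nondegeneracy condition on $v$, nonscattering forces the boundary to be regular \cite{CV,SS}. These local arguments give no information when the boundary is analytic, and disks do admit nonscattering waves. Finiteness results for the nonscattering wavenumbers of certain noncircular domains were obtained in \cite{VX}.

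Hovsepyan and Vogelius \cite{HV} approached analytic boundaries by the method of steepest descent, which Garofalo and Seg\`ala \cite{GS} had applied to the Pompeiu problem following the asymptotic approach of Berenstein \cite{Ber}. When the complexified boundary parametrization has a suitable saddle point, they found two necessary conditions for nonscattering at the corresponding point $\bm{x}_0\in\CC^2$. Hovsepyan \cite[Theorem~3.2]{H} extended these to an infinite hierarchy
\begin{equation}\label{hierarchy}
L_Nv(\bm{x}_0)=0,\qquad\qquad N=0,1,\ldots,
\end{equation}
and determined the form and the leading coefficients of the differential operators $L_N$. His proof, the only one that we know of, starts from the boundary integral given by Green's identity. Its two leading orders cancel and are removed by integrations by parts. Each coefficient of the resulting expansion is then split into two families of residues. One derivative of too high an order has to be shown to drop out, and the two leading coefficients of $L_N$ are assembled from four and two residues, respectively.

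In the present paper we prove the same theorem without these computations. The incident wave is an entire function on $\CC^2$. Its product with the test function therefore has a primitive along a complex characteristic, and we pass to the boundary by applying Stokes' theorem to this primitive. In the integral so obtained there is no cancellation to uncover. Laplace's method gives all of its coefficients in one formula, the form of $L_N$ follows by counting weights, and each leading coefficient is a single summand of that formula.

The test functions and the use of the saddle point are taken from \cite{HV,H}. The expansion of $v$ in characteristic coordinates and the final elimination of lower-order terms also appear in \cite[Section~5]{H}. That solutions of the Helmholtz equation are entire is classical (see \cite{Vek}), and Stokes' theorem with a primitive in $\bar z$ is a familiar device in the theory of the Schwarz function \cite{Dav}. Our contribution is to apply these two facts before the asymptotic analysis. No result of \cite{HV,H} is used in the proofs.

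\section{Preliminaries}\label{SECT prelim}

Fix $k>0$. By an incident wave we mean a nontrivial solution of
\begin{equation}\label{helm}
\Delta v+k^2v=0\qquad\qquad\text{in }\RR^2 .
\end{equation}
The inhomogeneity is a smooth, bounded, simply connected domain $D\subset\RR^2$ of refractive index $q_0$, and we put $\kappa=k\sqrt{q_0}$. The wave $v$ is nonscattering if some function $u$ satisfies
\[
\Delta u+\kappa^2u=(k^2-\kappa^2)v\quad\text{in }D,\qquad\qquad u=\partial_{\bm n}u=0\quad\text{on }\partial D .
\]
For constant $q_0\neq1$, Green's identity then gives
\begin{equation}\label{orth}
\int_Dv\phi\,d\bm{x}=0\qquad\text{whenever}\qquad\Delta\phi+\kappa^2\phi=0\ \text{ in }\RR^2 .
\end{equation}
This is the only consequence of nonscattering that we need. We also use the following classical fact, with its standard proof.

\begin{lemma}\label{LEM entire}
Every solution of \eqref{helm} extends to an entire function on $\CC^2$.
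\end{lemma}

\begin{proof}
The function $U(\bm X)=v(X_1,X_2)e^{kX_3}$ is harmonic in $\RR^3$, so for real $\bm X$ with $|\bm X|<R$,
\[
U(\bm X)=\frac{R^2-\bm X\cdot\bm X}{4\pi R}\int_{|\bm Y|=R}\frac{U(\bm Y)\,dS(\bm Y)}{(R^2-2\bm X\cdot\bm Y+\bm X\cdot\bm X)^{3/2}} .
\]
If $\bm X\in\CC^3$ and $|\bm X|<R/3$, the expression in parentheses is within $7R^2/9$ of $R^2$. Hence the right-hand side is holomorphic in this complex ball. Let $R\to\infty$ and set $X_3=0$.
\end{proof}

Given a point $\bm{x}_0=(x_{0,1},x_{0,2})\in\CC^2$, which will be specified in the next section, we use the characteristic coordinates
\[
\xi=\frac{(x_1-x_{0,1})+i(x_2-x_{0,2})}{2},\qquad\qquad\eta=\frac{(x_1-x_{0,1})-i(x_2-x_{0,2})}{2}.
\]
The corresponding derivatives are
\[
A:=\partial_\xi=\partial_{x_1}-i\partial_{x_2},\qquad\qquad B:=\partial_\eta=\partial_{x_1}+i\partial_{x_2}.
\]
Since $\Delta=AB$, we have $ABv=-k^2v$ on $\CC^2$. Moreover $e^{\lambda\xi-\kappa^2\eta/\lambda}$ is an admissible test function in \eqref{orth}. Thus, if $v$ is nonscattering,
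\begin{equation}\label{J}
J(\lambda):=\int_Dv\,e^{\lambda\xi-\kappa^2\eta/\lambda}\,d\bm{x}=0\qquad\qquad\text{for all }\lambda>0 .
\end{equation}
Up to constant factors and a change of parameter, these test functions are the complex plane waves of \cite{HV,H}.

The rest of the paper is arranged as follows. Section~\ref{SECT main} states the hierarchy, the expansion of $J$ from which it is derived, and the application. The application is proved in Section~\ref{SECT proof app}. The whole proof of the hierarchy consists of Lemma~\ref{LEM entire} and Sections~\ref{SECT expansion} and~\ref{SECT reduction}. The Appendix recovers the expansion of \cite{H} in its original notation.

\section{Main results}\label{SECT main}

We work under the geometric hypotheses of \cite{H}.

\begin{enumerate}
\item[(H1)] The simple closed curve $\partial D$ is traced by $\bm{x}(t)=(x_1(t),x_2(t))$, $-\pi\le t\le\pi$, and both components are holomorphic on an open set $\CT\subset\CC$ containing $[-\pi,\pi]$. We write $g=x_1+ix_2$ and $h=x_1-ix_2$.
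\item[(H2)] The index $q_0$ is a positive constant other than $1$.
\item[(H3)] At some $t_0\in\CT\setminus\{\pm\pi\}$ we have $g'(t_0)=0$, $g''(t_0)\neq0$ and $h'(t_0)\neq0$.
\item[(H4)] The segment $[-\pi,\pi]$ can be deformed in $\CT$, with fixed endpoints, into a contour $\PC$ that crosses the saddle point $t_0$ and satisfies $\Re g<\Re g(t_0)$ on $\PC\setminus\{t_0\}$.
\end{enumerate}

\noindent From now on $\bm{x}_0=\bm{x}(t_0)$, $g_n=g^{(n)}(t_0)$ and $h_n=h^{(n)}(t_0)$. We take the orientation to be counterclockwise; the opposite choice only changes a sign in \eqref{expansion} below.

\begin{remark}\mbox{}
\begin{enumerate}
\item[$\bullet$] Near $t_0$ the set $\{\Re g<\Re g(t_0)\}$ consists of two valleys. Crossing means that $\PC$ passes through $t_0$ once, arriving by one valley and leaving by the other. In (H4) we have spelled out the sense in which the contour hypothesis is used in \cite{HV,H}, where the proofs deform $[-\pi,\pi]$ into $\PC$ and apply the saddle point formula. The deformation is always possible if $\CT$ is simply connected, and crossing is automatic for a simple arc that is smooth at $t_0$.
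\item[$\bullet$] A fifth hypothesis in \cite{H} requires the solution $v$ of \eqref{helm} to extend holomorphically to a neighborhood of $\bm{x}(\CT)$. By Lemma~\ref{LEM entire} it always holds. Any such extension agrees with the entire one near $\bm{x}(\PC)$, by the identity theorem.
\end{enumerate}
\end{remark}

\subsection{Reduced form}

\begin{theorem}[Hovsepyan {\cite[Theorem~3.2]{H}}]\label{THM reduced}
Under (H1)--(H4) there are operators
\begin{equation}\label{L_N}
L_N=a_NA^N+\sum_{n=1}^{2N}b_{N,n}B^n,\qquad\qquad N=0,1,\ldots,
\end{equation}
with constant complex coefficients independent of $v$, such that every nonscattering incident wave satisfies $L_Nv(\bm{x}_0)=0$ for all $N$. Here $L_0=\Id$, and for $N\geq1$
\begin{equation}\label{leading}
a_N=\frac{(2N+1)!}{N!}\,g_2^N\neq0,\qquad\qquad b_{N,2N}=h_1^{2N}\neq0 .
\end{equation}
In particular, $L_N$ has order $2N$.
\end{theorem}

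The proof is given in Section~\ref{SECT proof}, where we also write down $L_1$ and $L_2$.

\begin{remark}
The reflection $x_2\mapsto-x_2$ preserves nonscattering and exchanges $g$ with $h$ and $A$ with $B$. Applying the theorem to the reflected domain gives the companion hierarchy of \cite[Remark~3.3]{H} at a saddle point of $h$.
\end{remark}

\subsection{Unreduced form}

On the complexified boundary, $\xi=(g(t)-g_0)/2$ has a double zero at $t_0$ and $\eta=(h(t)-h_0)/2$ has a simple zero. Hence there is a holomorphic coordinate $s$ near $t_0$, vanishing at $t_0$, in which the boundary reads
\begin{equation}\label{curve}
\xi=-s^2,\qquad\qquad\eta=\gamma(s)=\gamma_1s+\gamma_2s^2+\cdots .
\end{equation}
Letting $t\to t_0$ in $\eta^2/\xi$, we find
\begin{equation}\label{gamma1}
-g_2\gamma_1^2=h_1^2\neq0 .
\end{equation}
The two valleys are the sectors $|\arg(\pm s)|<\pi/4$. We fix the sign of $s$ so that $\PC$ runs from the left sector to the right one. Below, $[s^p]f$ is the coefficient of $s^p$ in the power series $f$, and $\Gamma$ is Euler's function.

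\begin{theorem}\label{THM unreduced}
Under (H1)--(H4), every incident wave satisfies
\begin{equation}\label{expansion}
J(\lambda)\sim4i\sum_{N=0}^\infty\frac{M_Nv(\bm{x}_0)}{\lambda^{N+3/2}}\qquad\qquad\text{as }\lambda\to+\infty,
\end{equation}
where
\begin{equation}\label{M_N}
M_N=\sum_{\substack{j,\ell,m\geq0\\2j+\ell+3m\le2N}}\frac{(-1)^{j}(-\kappa^2)^m\,\Gamma\!\left(N-m+\frac32\right)}{j!\,\ell!\,m!\,(\ell+m+1)}\,\Big([s^{2(N-j-m)+1}]\,\gamma(s)^{\ell+m+1}\Big)A^jB^\ell .
\end{equation}
In particular, if $v$ is nonscattering, then $M_Nv(\bm{x}_0)=0$ for every $N$.
\end{theorem}

We call $2j+\ell$ the \emph{weight} of $A^jB^\ell$. It is the order in $s$ of $\xi^j\eta^\ell$ on the curve \eqref{curve}. Replacing a factor $AB$ by $-k^2$ lowers the weight by three.

\subsection{Application: ellipse}

We first record a consequence of \eqref{leading} that holds for all the domains considered here.

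\begin{theorem}\label{THM dirichlet}
Under (H1)--(H4), every incident wave that vanishes on $\partial D$ scatters.
\end{theorem}

Now let $D$ be the ellipse with boundary $\bm{x}(t)=(a\cos t,b\sin t)$, where $a>b>0$, and put $c=\sqrt{a^2-b^2}$. In the elliptic coordinates $x_1+ix_2=c\cosh(\mu+i\nu)$, the separated solutions of \eqref{helm} are the constant multiples of
\begin{equation}\label{mode}
v=Y(i\mu)Y(\nu).
\end{equation}
Here $Y$ is one of the Mathieu functions $\operatorname{ce}_n$ ($n\geq0$) or $\operatorname{se}_n$ ($n\geq1$) with parameter $k^2c^2/4$. These functions are entire \cite[Chapter~28]{DLMF}.

\begin{corollary}[Hovsepyan {\cite[Theorem~3.13]{H}}]\label{COR mathieu}
A noncircular ellipse of constant index $0<q_0\neq1$ scatters each of the modes \eqref{mode}, at every wavenumber $k>0$.
\end{corollary}

\section{Proofs of Theorem~\ref{THM dirichlet} and Corollary~\ref{COR mathieu}}\label{SECT proof app}

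\begin{proof}[Proof of Theorem~\ref{THM dirichlet}]
Suppose that $v$ is nonscattering and vanishes on $\partial D$, and set $v_{j,\ell}=A^jB^\ell v(\bm{x}_0)$. By analytic continuation along $\PC$, the function $v(\bm{x}(t))$ vanishes near $t_0$, that is,
\begin{equation}\label{vanish}
\sum_{j,\ell\geq0}\frac{v_{j,\ell}}{j!\,\ell!}(-s^2)^j\gamma(s)^\ell=0 .
\end{equation}
Let $d$ be the least weight $2j+\ell$ for which some $v_{j,\ell}$ is nonzero. Since $v_{j,\ell}=-k^2v_{j-1,\ell-1}$ for $j,\ell\geq1$, the mixed derivatives of weight $d$ vanish. If $d$ were zero or odd, the coefficient of $s^d$ in \eqref{vanish} would be $v_{0,d}\gamma_1^d/d!\neq0$. So $d=2N$ with $N\geq1$, and $v_{N,0}$, $v_{0,2N}$ are not both zero. By \eqref{gamma1}, the coefficient of $s^{2N}$ in \eqref{vanish} and the condition $L_Nv(\bm{x}_0)=0$ give, respectively,
\[
\frac{(2N)!}{N!}g_2^Nv_{N,0}+h_1^{2N}v_{0,2N}=0,\qquad\qquad\frac{(2N+1)!}{N!}g_2^Nv_{N,0}+h_1^{2N}v_{0,2N}=0 .
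\]
These force $v_{N,0}=v_{0,2N}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR mathieu}]
The boundary is $\{\mu=\mu_0\}$, where $\tanh\mu_0=b/a$, and on it $\nu=t$. With $t_0=i\mu_0$ we have $g(t)=c\cos(t-t_0)$ and $h(t)=c\cos(t+t_0)$, so (H1)--(H3) hold with $\CT=\CC$. For (H4), take the polygon with vertices $-\pi$, $-\pi+t_0$, $\pi+t_0$, $\pi$. On its vertical sides $g<0$, and on its horizontal side $g=c\cos(\Re t)$.

The mode \eqref{mode} satisfies $v(\bm{x}(t))=Y(t_0)Y(t)$ for real $t$, hence for all $t\in\CC$. If it were nonscattering, then $Y(t_0)^2=v(\bm{x}_0)=0$ by Theorem~\ref{THM reduced}. But then $v$ would vanish on $\partial D$, contrary to Theorem~\ref{THM dirichlet}.
\end{proof}

\section{Proof of Theorem~\ref{THM reduced}}\label{SECT proof}

We first prove the expansion \eqref{expansion}, and then read off $L_N$ from $M_N$.

\subsection{Proof of Theorem~\ref{THM unreduced}}\label{SECT expansion}

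The only asymptotic tool is the usual Laplace method (cf. \cite[\S2.4]{DLMF}), in the following form.

\begin{lemma}\label{LEM laplace}
Let $F(t,\epsilon)$ be holomorphic for $t\in\CT$ and small $|\epsilon|$. Near $(t_0,0)$ write $F\,dt/ds=f(s,\epsilon)=\sum f_{p,m}s^p\epsilon^m$. Then, as $\lambda\to+\infty$,
\[
\int_{-\pi}^\pi e^{\lambda\xi(t)}F(t,\lambda^{-1})\,dt\sim\sum_{n,m\geq0}\Gamma\!\left(n+\tfrac12\right)\frac{f_{2n,m}}{\lambda^{n+m+1/2}} .
\]
\end{lemma}

\begin{proof}
Deform $[-\pi,\pi]$ into $\PC$. In a small disk around $s=0$, replace a short arc of $\PC$ through $t_0$, with endpoints $s_-$ and $s_+$, by the polygon with vertices $s_-,-\delta,\delta,s_+$, where $\delta>0$ is small and fixed. The two sectors are convex, so the part of the new contour other than the segment $(-\delta,\delta)$ is a compact set on which $\Re\xi<0$. Up to an exponentially small error, the integral therefore equals $\int_{-\delta}^\delta e^{-\lambda s^2}f(s,\lambda^{-1})\,ds$. For every $K$, Taylor's theorem in the variables $s$ and $\lambda^{-1/2}$ gives
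\[
f(s,\lambda^{-1})=\sum_{p+2m<2K}f_{p,m}s^p\lambda^{-m}+O(s^{2K}+\lambda^{-K}).
\]
The remainder contributes $O(\lambda^{-K-1/2})$. In the finite sum, odd powers of $s$ integrate to zero, and $\int_{-\delta}^{\delta}s^{2n}e^{-\lambda s^2}ds$ equals $\Gamma(n+\frac12)\lambda^{-n-1/2}$ up to an exponentially small error.
\end{proof}

Regard $v$ as an entire function of $(\xi,\eta)$, by Lemma~\ref{LEM entire}, and define the entire function
\begin{equation}\label{W}
W(\xi,\eta,\epsilon)=\int_0^\eta v(\xi,y)\,e^{-\kappa^2\epsilon y}\,dy=\sum_{j,\ell,m\geq0}\frac{(-\kappa^2\epsilon)^m\,\xi^j\,\eta^{\ell+m+1}}{j!\,\ell!\,m!\,(\ell+m+1)}\,A^jB^\ell v(\bm{x}_0).
\end{equation}
For $\epsilon=\lambda^{-1}$ we have $d(e^{\lambda\xi}W\,d\xi)=v\,e^{\lambda\xi-\kappa^2\eta/\lambda}\,d\eta\wedge d\xi$. On $\RR^2$, $d\eta\wedge d\xi=\frac i2\,dx_1\wedge dx_2$. Hence Stokes' theorem gives
\begin{equation}\label{stokes}
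J(\lambda)=-2i\oint_{\partial D}e^{\lambda\xi}\,W(\xi,\eta,\lambda^{-1})\,d\xi .
\end{equation}
Apply Lemma~\ref{LEM laplace} with $F(t,\epsilon)=W(\xi(t),\eta(t),\epsilon)\,\xi'(t)$. By \eqref{curve}, $f=-2s\,W(-s^2,\gamma(s),\epsilon)$, so
\[
J(\lambda)\sim4i\sum_{N=0}^\infty\frac1{\lambda^{N+3/2}}\sum_{m=0}^N\Gamma\!\left(N-m+\tfrac32\right)[s^{2(N-m)+1}\epsilon^m]\,W(-s^2,\gamma(s),\epsilon).
\]
Now insert the series \eqref{W}. Its term with indices $(j,\ell,m)$ is divisible by $s^{2j+\ell+m+1}$, so it contributes to the inner sum only if $2j+\ell+3m\le2N$. Its contribution is the corresponding summand of \eqref{M_N}, applied to $v$ at $\bm{x}_0$. This proves \eqref{expansion}, and the last assertion follows from \eqref{J}.\qed

\subsection{The reduction}\label{SECT reduction}

Let $v$ be nonscattering, so that $M_Nv(\bm{x}_0)=0$ for all $N$. Since $M_0=\Gamma(\frac32)\gamma_1\Id$, we may take $L_0=\Id$. Let $N\geq1$ and suppose that $L_0,\ldots,L_{N-1}$ have been constructed.

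In $M_N$, replace $AB$ by $-k^2$ until only pure powers of $A$ and $B$ remain. This does not change $M_Nv$. Every summand of \eqref{M_N} has weight at most $2N-3m$, and each replacement lowers the weight. So weight $2N$ survives only in the two summands $(j,\ell,m)=(N,0,0)$ and $(0,2N,0)$, which add up to
\[
\Gamma\!\left(N+\tfrac32\right)\gamma_1\left(\frac{(-1)^N}{N!}A^N+\frac{\gamma_1^{2N}}{(2N+1)!}B^{2N}\right).
\]
Multiply by the nonzero constant $(2N+1)!\,(-g_2)^N/\big(\Gamma(N+\frac32)\gamma_1\big)$ and use \eqref{gamma1}. We obtain an operator
\[
\frac{(2N+1)!}{N!}g_2^NA^N+h_1^{2N}B^{2N}+\sum_{j=0}^{N-1}\alpha_jA^j+\sum_{\ell=1}^{2N-1}\beta_\ell B^\ell ,
\]
whose coefficients do not depend on $v$ and which annihilates $v$ at $\bm{x}_0$. Define $L_N$ by subtracting $\sum_{j<N}(\alpha_j/a_j)L_j$ from it, where $a_0=1$. This removes the terms $\alpha_jA^j$ and otherwise affects only the coefficients of $B,\ldots,B^{2N-2}$. Thus $L_N$ satisfies \eqref{L_N} and \eqref{leading}, and $L_Nv(\bm{x}_0)=0$. Theorem~\ref{THM reduced} is proved.\qed

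\subsection{The operators $L_1$ and $L_2$}

The first operators can be found by hand. Omitting multiples of $\Id$ and $AB$, which the reduction discards, formula \eqref{M_N} gives
\begin{align*}
M_1/\Gamma(\tfrac52)={}&-\gamma_1A+\gamma_1\gamma_2B+\tfrac16\gamma_1^3B^2,\\[.05in]
M_2/\Gamma(\tfrac72)={}&\tfrac12\gamma_1A^2-\gamma_3A-\tfrac16\gamma_1^3AB^2+\left(\gamma_1\gamma_4+\gamma_2\gamma_3-\tfrac2{15}\kappa^2\gamma_1^3\right)B\\
&+\tfrac12\left(\gamma_1^2\gamma_3+\gamma_1\gamma_2^2\right)B^2+\tfrac16\gamma_1^3\gamma_2B^3+\tfrac1{120}\gamma_1^5B^4 .
\end{align*}
Consequently,
\begin{align*}
L_1/g_2={}&6A-6\gamma_2B-\gamma_1^2B^2,\\[.05in]
L_2/g_2^2={}&60A^2+\left(120\gamma_4+4(5k^2-4\kappa^2)\gamma_1^2\right)B+\left(40\gamma_1\gamma_3+60\gamma_2^2\right)B^2\\
&+20\gamma_1^2\gamma_2B^3+\gamma_1^4B^4 .
\end{align*}
Inverting $\xi(t)=-s^2$ to second order yields $-g_2\gamma_2=h_2-g_3h_1/(3g_2)$, so $L_1$ is the operator found in \cite{H}. The term of $L_2$ that contains $k$ equals $4k^2(4q_0-5)g_2h_1^2B$, in agreement with the computer calculation in \cite[Remark~3.4]{H}. The weights also explain why $k$ and $q_0$ are absent from $L_0$ and $L_1$: each factor $k^2$ or $\kappa^2$ uses up three units of weight.

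\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\theHequation}{A.\arabic{equation}}

In \cite{H} the role of Theorem~\ref{THM unreduced} is played by the expansion of a boundary integral $I$. We have not needed it, but for completeness we derive it from Lemma~\ref{LEM laplace}, following the integration by parts in \cite{H}. For $\tau>0$ let
\[
\rho=\sqrt{\tau^2+\kappa^2}-\tau,\qquad\qquad\psi=e^{\tau(x_1+ix_2)+i\rho x_2},
\]
so that $B\psi=-\rho\psi$ and $AB\psi=-\kappa^2\psi$. The integral in question is
\[
I(\tau)=\int_{\partial D}(\psi\,\partial_{\bm n}v-v\,\partial_{\bm n}\psi)\,|d\bm{x}|=(\kappa^2-k^2)\int_Dv\psi\,d\bm{x}.
\]
Since $d(\psi\,Av\,d\xi+v\,B\psi\,d\eta)=(\kappa^2-k^2)v\psi\,d\eta\wedge d\xi$, Stokes' theorem and an integration by parts give
\[
I(\tau)=-i\int_{-\pi}^\pi(g'Av-\rho h'v)\,e^{i\rho x_2}e^{\tau g}\,dt=\frac i\tau\int_{-\pi}^\pi G(t,\tau^{-1})\,e^{\tau g}\,dt,
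\]
where, in view of $2\tau\rho=\kappa^2-\rho^2$,
\[
G=\frac d{dt}\left(e^{i\rho x_2}Av\right)+\frac{\kappa^2-\rho^2}{2}\,h'e^{i\rho x_2}v .
\]
Here $v$ and $Av$ are evaluated at $\bm{x}(t)$, and $\rho$ is holomorphic in $\epsilon=\tau^{-1}$ near $0$. Apply Lemma~\ref{LEM laplace} with $\lambda=2\tau$ and $F(t,\epsilon)=G(t,2\epsilon)$. Then $f_{2n,m}$ is the residue at $t_0$ of $2^m\partial_\epsilon^mG(t,0)/(m!\,s^{2n+1})$. With the branch $(g_0-g)^{1/2}=\sqrt2\,s$, we obtain
\begin{equation}
I(\tau)\sim i\,e^{\tau g_0}\sum_{n,m\geq0}\frac{\Gamma\!\left(n+\frac12\right)}{m!\,\tau^{n+m+3/2}}\,\Res_{t=t_0}\frac{\partial_\epsilon^mG(t,0)}{(g_0-g(t))^{n+1/2}},
\end{equation}
which is \cite[Theorem~3.5]{H}.

\end{document}
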